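\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vc}[1]{\boldsymbol{\mathbf{#1}}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\boldsymbol{\mathcal{B}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\il}{\int_0^1\!\dd\lambda\,}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Point-particle Hamiltonian of an atom in a general post-Newtonian spacetime, to all multipole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Schwartz and Giulini \cite{SG} showed that a neutral pair of spinless charges in a static weak gravitational field moves like a point particle whose mass includes the internal energy, provided the field is constant across the pair. We remove these restrictions. We allow any number of particles, with charges and spins, and any metric whose ten components differ from their Minkowski values by smooth functions of space and time of order $c^{-2}$. Through order $c^{-2}$, an explicit unitary transformation then takes the \emph{entire} Hamiltonian into that of a single charged, spinning point particle. No multipole expansion is made and no cross term remains.

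We obtain the mass operator of this particle in closed form. It contains the external fields only through the Riemann tensor and the electromagnetic field strength in the atom's rest frame. It includes all tidal multipoles with their post-Newtonian corrections, terms quadratic in the curvature, and one non-local term.
\end{abstract}

\tableofcontents

\section{Introduction}

Optical clocks and atom interferometers are usually modelled by a point-particle Hamiltonian in which the mass is replaced by $M+H_\text{A}/c^2$, where $H_\text{A}$ is the internal Hamiltonian. An atom, however, is extended, and its constituents feel the metric at different places. So does the field that binds them. Whether the point-particle picture survives this, and what the mass then is, has to be decided by a calculation that starts from the constituents and assumes nothing about their quantum state.

Sonnleitner and Barnett \cite{SB} performed such a calculation for two charges without gravity. Schwartz and Giulini \cite{SG,thesis} included the static Eddington--Robertson metric. They confirmed the point-particle picture for the central part of the Hamiltonian, when the potential does not vary over the atom. Its gradient already produces a further coupling between internal and central motion.

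Several extensions have followed. Ions were treated in \cite{ML}. Janson and Lopp \cite{JL} constructed gravitationally corrected centre of mass coordinates for a neutral, spinless two-particle atom near a static observer in Schwarzschild spacetime. They work to first order in the Schwarzschild radius and second order in the distance from the observer. Matsui \cite{Matsui} established the equality of the rest, inertial and gravitational mass operators for any system with a conserved stress tensor, to first order in the field and below tidal order; see also \cite{ZRP}. Van Manen and Gro{\ss}ardt \cite{vMG} placed two charges in a gravitational wave, and concluded from the resulting curvature couplings that changes of internal energy do not always amount to a renormalisation of the mass.

There is also older work. Hydrogenic systems in post-Newtonian fields were studied in \cite{FFC}. Hamiltonians linear in the curvature on a prescribed worldline were derived by Parker \cite{Parker} for one electron, and by Caicedo and Urrutia \cite{CU} for two fermions. In flat spacetime, the separation of the centre of mass of many spinning charges is well developed \cite{CO,KF,PY}.

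These works leave open what becomes of the point-particle picture once the variation of the field over a moving atom is kept in full. We answer this question at order $c^{-2}$. The Hamiltonian is unitarily equivalent to that of one particle, whose spin is the total internal angular momentum and whose mass depends on the curvature and the electromagnetic field in its rest frame. The result is the theorem of section~\ref{sec:thm}, equations \eqref{eq:main} and \eqref{eq:mass}. It holds for any number of constituents and for time-dependent, anisotropic and gravitomagnetic fields. It needs no gravitational field equation, no linearisation in the Newtonian potential and no expansion in the size of the atom. To our knowledge no result of this scope has been obtained before.

The \emph{form} of the answer is what one expects from the classical theory of extended bodies \cite{Dixon} and from worldline models with a curvature-dependent mass \cite{GR,Vines}. There the multipole moments are input, whereas here they are operators derived from the constituents. We borrow three tools: the Riemannian centre of mass \cite{Karcher}, the line integrals of Power, Zienau and Woolley (PZW) \cite{PZW}, whose gravitational counterparts are known from Fermi coordinates \cite{Marzlin}, and the flat-space transformation of Krajcik and Foldy \cite{KF}.

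\subsection{Logical structure of the paper}

Section~\ref{sec:system} fixes the model and the approximation. Section~\ref{sec:particles} treats the particles, and uses a second-variation formula to express their coupling to gravity through the curvature. Section~\ref{sec:field} does the same for the binding field. In section~\ref{sec:total} we pass to the rest frame, state the theorem and check it in special cases. Section~\ref{sec:EP} discusses its bearing on the Equivalence Principle, and section~\ref{sec:concl} concludes. Two known ingredients are rederived in the appendix, in our conventions.

\section{A composite system in general external fields}
\label{sec:system}

We consider $n$ particles with positions $\vc x_a$, masses $m_a$, charges $e_a$, spins $\vc s_a$ and magnetic moments $\vc\mu_a\propto\vc s_a$. They have no higher intrinsic moments. We put $M=\sum_am_a$ and $Q=\sum_ae_a$. The particles interact electromagnetically, and their own gravitational field is ignored. The metric $g$ and the external electromagnetic field $\mathsf F=\dd\mathsf A$ are prescribed.

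\subsection{Static weak fields -- the work of Schwartz and Giulini}

In \cite{SG} the classical system is minimally coupled to the metric
\begin{equation}\label{eq:ER}
g=-\Big(1+\frac{2\phi}{c^2}+\frac{2\beta\phi^2}{c^4}\Big)c^2\dd t^2+\Big(1-\frac{2\gamma\phi}{c^2}\Big)\dd\vc x^2 .
\end{equation}
The internal electromagnetic field is eliminated through order $c^{-2}$, and the result is canonically quantised. For $n=2$, $Q=0$, no spin and $\phi$ constant over the atom, the central Hamiltonian is found to be
\begin{equation}\label{eq:SG}
\frac{\vc P^2}{2m}+m\phi-\frac{\vc P^4}{8m^3c^2}+\frac{2\gamma+1}{2mc^2}\,\vc P\cdot\phi\vc P+(2\beta-1)\frac{m\phi^2}{2c^2},
\qquad m=M+\frac{H_\text{A}}{c^2}.
\end{equation}
We define the quantum system by the same procedure. As in \cite{SG}, all statements concern formal power series in $c^{-1}$.

\subsection{Admitting general gravitational fields}

We take
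\begin{equation}
g=-N^2c^2\dd t^2+h_{ij}(\dd x^i+w^i\dd t)(\dd x^j+w^j\dd t),\qquad N=1+\frac{\Phi}{c^2},
\end{equation}
where all fields are smooth functions of $(t,\vc x)$ and may depend on $c$. They and their derivatives with respect to $t$ and $\vc x$ have the orders
\begin{equation}\label{eq:orders}
\Phi,\ \mathsf A_t=\Or(1),\qquad w^i,\ \mathsf A_i=\Or(c^{-1}),\qquad h_{ij}-\delta_{ij}=\Or(c^{-2}).
\end{equation}
For the metric this just says $g_{\mu\nu}=\eta_{\mu\nu}+\Or(c^{-2})$ in the coordinates $(ct,\vc x)$. For the electromagnetic field it says that $c\vc B$ counts like $\vc E$, as in a light wave. Terms of the type $c^{-2}\vc B$ are thereby dropped, as they are in \cite{SB}.

The class \eqref{eq:orders} contains the full ten-parameter post-Newtonian (PPN) metric with moving sources \cite{Will}, and gravitational waves. It also contains the metric of an arbitrary spacetime in non-rotating Fermi coordinates about an arbitrary timelike worldline, if the acceleration and $c^2$ times the curvature are counted as $\Or(1)$. So the laboratory may move fast through a strong field. The constituents need only be slow relative to the laboratory and stay close enough to it.

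\subsection{Geometric structures and notation}

The symbol $\doteq$ denotes equality up to $\Or(c^{-3})$. Orders always refer to components in the coordinates $(t,\vc x)$. A vector is called spatial if it is tangent to a slice of constant $t$. The symbols $\vc\nabla$ and $\Delta$ denote the flat gradient and Laplacian.

The vector $\nu=\partial_t-w$ is normal to the slices. We set $\kappa=\frac12\mathcal L_\nu h=\Or(c^{-1})$. Let $D$ be the Levi-Civita connection of $h$, extended by $D_\nu Z=[\nu,Z]+\kappa Z$. It differentiates spatial vectors in all spacetime directions and preserves $h$. For the orthonormal triad $\mathsf e_i=(h^{-1/2})_i{}^k\partial_k$ we write $D_A\mathsf e_i=\vc\omega(A)\times\mathsf e_i$. Then $\vc\omega(\nu)\doteq\frac12\vc\nabla\times\vc w$, and $\vc\omega(X)=\Or(c^{-2})$ for spatial $X$.

We need the standard $3+1$ decomposition \cite{Gourgoulhon} of the connection $\nabla^g$ and of its curvature $\Rm(A,B,A',B')=g(A,\Rm(A',B')B)$. Under \eqref{eq:orders} it reads, for spatial $X,Z,Z'$ and arbitrary $A,B$,
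\begin{equation}\label{eq:conn}
\begin{aligned}
\nabla^g_XZ&\doteq D_XZ, & \nabla^g_X\nu&\doteq\kappa X+c^{-2}(X\Phi)\nu,\\
\nabla^g_\nu Z&\doteq D_\nu Z+c^{-2}(Z\Phi)\nu,\qquad & \nabla^g_\nu\nu&=\vc\nabla\Phi+\Or(c^{-2}),
\end{aligned}
\end{equation}
and
\begin{subequations}\label{eq:GCR}
\begin{align}
\Rm(\nu,X,\nu,Z)&\doteq N\,(D^2\Phi-D_\nu\kappa-\kappa^2)(X,Z),\label{eq:ricci}\\
\Rm(\nu,X,Z,Z')&\doteq(D_{Z'}\kappa)(Z,X)-(D_Z\kappa)(Z',X),\label{eq:codazzi}\\
\Rm(X,Z,A,B)&\doteq h\big(X,([D_A,D_B]-D_{[A,B]})Z\big).\label{eq:gauss}
\end{align}
\end{subequations}
Components of $\Rm$ with two, one or no entries $\nu$ are thus of order $1$, $c^{-1}$ and $c^{-2}$ respectively.

We shall use frames $(f_0,f_i)$ along curves with tangent $Y=y^if_i$. For any such frame, and a spin $\vc s$, we define
\begin{equation}\label{eq:comps}
\begin{gathered}
\cE_{ij}=\Rm(f_0,f_i,f_0,f_j),\qquad \mathcal B_i=\Rm(f_0,Y,f_i,Y),\qquad \cC_{ij}=\Rm(f_i,Y,f_j,Y),\\
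\cS(A)=\tfrac12\varepsilon^{ijk}s_k\,\Rm(f_i,f_j,Y,A),\qquad E_i=\mathsf F(f_i,f_0),\qquad B^k=\tfrac12\varepsilon^{ijk}\mathsf F(f_i,f_j).
\end{gathered}
\end{equation}
A bar will mark a frame adapted to the slices, and a hat the rest frame. We omit the mark where the choice makes no difference. At leading order, $\cE_{ij}=\partial_i\partial_j\Phi$ and $\vc E=\vc\nabla\mathsf A_t$. Particle labels are dropped in formulae that concern one particle.

\section{Coupling gravity to the particles}
\label{sec:particles}

\subsection{The classical Hamiltonian}

A particle of mass $m$, charge $e$ and spin $\vc s$, whose proper acceleration is $\vc F/m$, has the Hamiltonian
\begin{equation}\label{eq:pp}
\begin{aligned}
H_\text{pp}(\vc x,\vc p,\vc s;m,e,\vc F)={}&mc^2+m\Phi+\frac{\vc\pi^2}{2m}-w^kp_k-e\mathsf A(\nu)-\vc s\cdot\vc\omega(\nu)\\
&+\frac1{c^2}\Big[\frac{\Phi\vc\pi^2}{2m}-\frac{\vc\pi^4}{8m^3}+\frac{\vc s}{2m}\cdot\Big(\Big(\vc\nabla\Phi+\frac{\vc F}{m}\Big)\times\vc\pi\Big)\Big],\\
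\pi_i={}&\mathsf e_i^kp_k-e\mathsf A(\mathsf e_i)-\vc s\cdot\vc\omega(\mathsf e_i).
\end{aligned}
\end{equation}
Without spin this is the expansion of $N\sqrt{m^2c^4+c^2\vc\pi^2}-w^kp_k-e\mathsf A(\nu)$. The spin terms express Fermi--Walker transport (appendix~\ref{app:spin}; compare \cite{BRB,OST}).

Let $r_{ab}\vc n_{ab}=\vc x_a-\vc x_b$ with $|\vc n_{ab}|=1$. Put $U_{ab}=e_ae_b/(4\pi\varepsilon_0r_{ab})$, $U=\sum_{a<b}U_{ab}$, $\vc f_a=-\partial U/\partial\vc x_a$ and $\vc v_a=\vc\pi_a/m_a$. The particles contribute
\begin{equation}\label{eq:Hpart}
\sum_a\Big[H_\text{pp}(\vc x_a,\vc p_a,\vc s_a;m_a,e_a,e_a\vc E_a+\vc f_a)-\vc\mu_a\cdot\Big(\vc B_a+\frac{\vc E_a\times\vc v_a}{c^2}\Big)+\frac{C_a}{c^2}\Big].
\end{equation}
Here $\vc E_a$ and $\vc B_a$ are taken at $\vc x_a$ in the frame $(\nu,\mathsf e_i)$. The term $C_a$ is $\hbar^2$ times any linear combination of $\Delta\Phi$, $\vc\nabla\cdot\vc E$ and $c^2$ times the scalar curvature of $h$, at $\vc x_a$. It accommodates Darwin terms and different covariant operator orderings.

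The first line of \eqref{eq:pp}, without rest energy and spin and summed over particles, is the Legendre transform of
\begin{equation}\label{eq:L0}
L=\sum_a\Big[m_a\Big(\tfrac12|\dot x_a+w|_h^2-\Phi\Big)+e_a\mathsf A(\partial_t+\dot x_a)\Big].
\end{equation}
We transform this part first.

\subsection{Geodesic centre of mass variables}

Using the exponential map of $h$ at time $t$, we define $\vc R$ and $\vc y_a$ by
\begin{equation}\label{eq:karcher}
\vc x_a=\exp_{\vc R}(y_a^i\mathsf e_i),\qquad\sum_am_a\vc y_a=0 .
\end{equation}
These equations are uniquely solvable order by order. The solution differs from the Newtonian variables by $\Or(c^{-2})$.

For an arbitrary path of the system, the ray to a given particle sweeps out the surface $(t,\lambda)\mapsto(t,\exp_{\vc R}(\lambda y^i\mathsf e_i))$, $0\le\lambda\le1$. Let $Y$ and $T=\nu+W$ be its tangent vectors in the directions $\lambda$ and $t$, and put $Z=D_TY$. The vectors $Y$, $W$, $Z$ are spatial. The geodesic equation, the relation $[T,Y]=0$ and \eqref{eq:gauss} give
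\begin{equation}\label{eq:jacobi}
D_YY=0,\qquad D_YW=Z-\kappa Y,\qquad h(X,D_YZ)\doteq-\Rm(X,Y,T,Y).
\end{equation}

\begin{lemma}
Let $\ell=\frac12|W|_h^2-\Phi$, and let a prime denote $\partial_\lambda$. Then
\begin{equation}\label{eq:lemma}
\ell''\doteq|Z|_h^2-N^{-1}\Rm(T,Y,T,Y)-\frac{\dd}{\dd t}\kappa(Y,Y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi}, $\ell'=h(W,Z-\kappa Y)-Y\Phi$. Differentiating again,
\[
\ell''\doteq|Z-\kappa Y|_h^2-\Rm(W,Y,T,Y)-(D_Y\kappa)(W,Y)-D^2\Phi(Y,Y).
\]
We eliminate $\kappa(Y,Z)$ by means of $\frac{\dd}{\dd t}\kappa(Y,Y)=(D_\nu\kappa+D_W\kappa)(Y,Y)+2\kappa(Y,Z)$, and obtain
\begin{align*}
\ell''\doteq{}&|Z|_h^2-\frac{\dd}{\dd t}\kappa(Y,Y)-\Rm(W,Y,T,Y)\\
&-(D^2\Phi-D_\nu\kappa-\kappa^2)(Y,Y)-\big[(D_Y\kappa)(W,Y)-(D_W\kappa)(Y,Y)\big].
\end{align*}
By \eqref{eq:ricci} and \eqref{eq:codazzi}, the second line equals $-N^{-1}\Rm(\nu,Y,\nu,Y)-\Rm(\nu,Y,W,Y)$. Curvature terms containing $W$ are $\Or(c^{-1})$, so they may be multiplied by $N^{-1}$. The three curvature terms then add up to the one in \eqref{eq:lemma}.
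\end{proof}

Let $\bar f_i$ be the $D$-parallel transport of $\mathsf e_i(\vc R)$ along the ray, and identify spatial vectors with their components in this frame. Put $\bar f_0=\nu-\int_0^\lambda\kappa Y\,\dd\lambda'$. By \eqref{eq:conn}, the frame $(\bar f_0/N,\bar f_i)$ is $\nabla^g$-parallel up to $\Or(c^{-3})$. We further define
\[
\vc V=W|_{\lambda=0},\qquad \vc u=Z|_{\lambda=0}=\dot{\vc y}+\vc\omega(\nu+\vc V)\times\vc y,\qquad \vc z(\lambda)=\int_0^\lambda(\lambda-\lambda')\,\cB(\lambda')\,\dd\lambda'.
\]
Note that $\sum_am_a\vc u_a=0$. Integration of \eqref{eq:jacobi} gives
\begin{equation}\label{eq:ZT}
Z\doteq\vc u-\vc z'-\int_0^\lambda\cC\,(\vc V+\lambda'\vc u)\,\dd\lambda',\qquad T=\bar f_0+\vc V+\lambda\vc u-\vc z+\Or(c^{-2}).
\end{equation}

The Lagrangian \eqref{eq:L0} is the sum of $m\ell+e\mathsf A(T)$ at $\lambda=1$. We use the exact identities
\[
\ell(1)=\ell(0)+\ell'(0)+\il(1-\lambda)\ell'',\qquad \partial_\lambda\mathsf A(T)=\mathsf F(Y,T)+\frac{\dd}{\dd t}\mathsf A(Y).
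\]
Since $\ell'(0)$ is linear in $(\vc y,\vc u)$, it drops out of the mass-weighted sum. Inserting \eqref{eq:lemma} and \eqref{eq:ZT}, and using $2\int_0^1(1-\lambda)\int_0^\lambda f=\int_0^1(1-\lambda)^2f$, we find
\begin{align}\label{eq:Lnew}
L\doteq{}&\frac M2\vc V^2-M\Phi(\vc R)+Q\mathsf A(\nu+\vc V)+\bar{\vc\alpha}\cdot\vc V+\sum_a\Big(\frac{m_a}2\vc u_a^2+\bar{\vc\alpha}_a\cdot\vc u_a\Big)+\frac{\dd\chi}{\dd t}\nonumber\\
&-\sum_a\il\Big\{m(1-\lambda)\Big[\frac{\bar\cE(\vc y,\vc y)}N+\cC(\vc V+\vc u,\vc V+\lambda\vc u)-\vc z'^2-2\vc z\cdot\vc z''\Big]\nonumber\\
&\hspace{6.5em}-e\,\vc y\cdot(\bar{\vc E}-\vc z\times\vc B)\Big\}_a ,
\end{align}
where
\begin{gather}
\vc\alpha=\sum_a\il\big[e\,\vc B\times\vc y-2m(1-\lambda)\cB\big]_a,\qquad
\vc\alpha_a=\il\big[\lambda e\,\vc B\times\vc y-m(1-\lambda^2)\cB\big]_a,\label{eq:alpha}\\
\chi=\sum_a\il\big[e\,\mathsf A(Y)-m(1-\lambda)\kappa(Y,Y)\big]_a .\label{eq:chi}
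\end{gather}

We drop $\dd\chi/\dd t$ and pass to the Hamiltonian. Let $\vc P$ and $\vc q_a$, with $\sum_a\vc q_a=0$, be conjugate to $\vc R$ and $\vc y_a$, and let $\vc L=\sum_a\vc y_a\times\vc q_a$. Then
\[
P_k\dot R^k+\sum_a\vc q_a\cdot\dot{\vc y}_a=V^i\mathsf e_i^kP_k-w^kP_k+\sum_a\vc q_a\cdot\vc u_a-\vc L\cdot\vc\omega(\nu+\vc V).
\]
In the Legendre transformation the $\vc\alpha$'s act as vector potentials, and the $\cC$ term, being $\Or(c^{-2})$, merely changes sign.

The spins enter the first line of \eqref{eq:pp} through $-\vc s\cdot\vc\omega(T)$ at $\lambda=1$. We rotate each spin into the frame $\bar f_i$, which replaces $\vc\omega$ by the connection form $\bar{\vc\omega}$ of that frame. Since $\bar{\vc\omega}(Y)=0$, equation \eqref{eq:gauss} gives $\vc s\cdot\partial_\lambda\bar{\vc\omega}(T)\doteq-\bar\cS(T)$. The spin term therefore becomes $-\vc s\cdot\vc\omega(\nu+\vc V)$ at $\vc R$, plus $\il\bar\cS(T)$.

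From now on, $\vc V$ and $\vc u_a$ denote the phase space functions
\begin{equation}\label{eq:V}
MV_i=\mathsf e_i^kP_k-Q\mathsf A(\mathsf e_i)-\vc S\cdot\vc\omega(\mathsf e_i),\qquad\vc u_a=\frac{\vc q_a}{m_a},\qquad\text{with }\vc S=\vc L+\sum_a\vc s_a .
\end{equation}
Fields without argument or label outside a $\lambda$-integral are taken at $\vc R$. The first line of \eqref{eq:pp}, summed over particles, has become
\begin{equation}\label{eq:HI}
H_\text{I}\doteq Mc^2+M\Phi+\frac M2\vc V^2-w^kP_k-Q\mathsf A(\nu)-\vc S\cdot\vc\omega(\nu)+\sum_a\Big(\frac{m_a}2\vc u_a^2+\bar H_a\Big)+H_\text{dia},
\end{equation}
with
\begin{align}
\bar H_a={}&\il\Big\{m(1-\lambda)\Big[\frac{\bar\cE(\vc y,\vc y)}N+2\bar\cB\cdot\vc V+\cC(\vc V,\vc V)\Big]-e\,\vc y\cdot(\bar{\vc E}+\vc V\times\bar{\vc B})\Big\}-\bar{\vc\alpha}_a\cdot\vc u\nonumber\\
&+\il\Big\{m(1-\lambda^2)\,\cC(\vc V,\vc u)+m\lambda(1-\lambda)\,\cC(\vc u,\vc u)+\bar\cS(\bar f_0+\vc V+\lambda\vc u)\Big\},\label{eq:Hbar}\\
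H_\text{dia}={}&\frac{\vc\alpha^2-(\sum_a\vc\alpha_a)^2}{2M}+\sum_a\frac{\vc\alpha_a^2}{2m_a}\nonumber\\
&+\sum_a\il\big[e\,\vc y\cdot(\vc z\times\vc B)-m(1-\lambda)(\vc z'^2+2\vc z\cdot\vc z'')\big]_a .\label{eq:dia}
\end{align}

\subsection{Quantisation and gravitational PZW transformation}
\label{sec:quant}

We treat wave functions as half-densities and use Weyl ordering, so that phase space functions are the Weyl symbols of operators \cite{Folland}. Apart from the rest energy, the leading part of the total Hamiltonian is
\begin{equation}
H_0=\sum_a\Big(\frac{\vc p_a^2}{2m_a}+\Psi_a(t,\vc x_a)\Big)+U,\qquad\Psi_a=m_a\Phi-e_a\mathsf A_t .
\end{equation}
Let $G$ be a symbol that is at most cubic in the momenta and may contain spin matrices. Put $\dot G=\partial_tG+\{G,H_0\}$. The transformation $\psi\mapsto\exp(-\mathrm iG/\hbar c^2)\psi$ changes the symbol of the Hamiltonian by
\begin{equation}\label{eq:moyal}
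\delta H\doteq\frac1{c^2}\Big[\dot G+\frac{\hbar^2}{24}\sum_{I,J,K=1}^{3n}\frac{\partial^3G}{\partial p_I\partial p_J\partial p_K}\,\frac{\partial^3H_0}{\partial x^I\partial x^J\partial x^K}\Big].
\end{equation}
Indeed, only the commutator with $H_0$ matters at this order. Its Moyal series terminates as shown, because $H_0$ is a constant quadratic form in the momenta plus a spin-independent potential. Derivatives of $U$ are understood as distributions.

It follows that \eqref{eq:HI} also holds at the quantum level. The linear change to Newtonian centre of mass variables preserves Weyl ordering. The remaining part of \eqref{eq:karcher} and the spin rotations are of order $c^{-2}$, with generators at most linear in the momenta. By \eqref{eq:moyal} they act on symbols as they do classically. Finally, dropping $\dd\chi/\dd t$ is the transformation $\psi\mapsto\mathrm e^{-\mathrm i\chi/\hbar}\psi$, with $\chi=\Or(c^{-1})$. On symbols at most quadratic in the momenta it acts exactly as the classical shift of momenta. All other terms of the Hamiltonian are $\Or(c^{-2})$ and are not affected.

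\section{Coupling gravity to the internal electromagnetic field}
\label{sec:field}

\subsection{Elimination of the field}

For a field strength $\mathsf F_\text{int}$ with magnetic part $B_\text{int}$, the Maxwell Lagrangian is
\begin{equation}
\frac{\varepsilon_0}2\int\dd^3x\,\sqrt h\,\Big(N^{-1}|\mathsf F_\text{int}(\cdot,\nu)|_h^2-c^2N|B_\text{int}|_h^2\Big).
\end{equation}
In Coulomb gauge, the internal scalar potential is $\Or(1)$ and the internal vector potential is $\Or(c^{-2})$. All terms containing the latter are $\Or(c^{-2})$ or smaller, so by \eqref{eq:orders} they keep their flat form. Eliminating the vector potential therefore gives the same interactions as in flat spacetime \cite{BS}.

These interactions combine with the $\vc\pi^4$ and $\vc f_a$ terms of \eqref{eq:Hpart} into the Breit--Pauli correction $H_\text{BP}/c^2$, where
\begin{equation}\label{eq:BP}
\begin{aligned}
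H_\text{BP}={}&-\sum_a\frac{m_a\vc v_a^4}8-\sum_{a<b}\frac{U_{ab}}2\big[\vc v_a\cdot\vc v_b+(\vc n_{ab}\cdot\vc v_a)(\vc n_{ab}\cdot\vc v_b)\big]\\
&+\sum_a\frac{\vc s_a\cdot(\vc f_a\times\vc v_a)}{2m_a}+H_\text{inv}.
\end{aligned}
\end{equation}
The term $H_\text{inv}$ collects the magnetic spin--orbit, spin--spin and contact interactions. We only use that it is rotation invariant and depends on relative positions, relative velocities and spins alone.

Gravity thus enters only through the electrostatic energy. This is $\frac1{2\varepsilon_0}\sum_{a,b}e_ae_b\,\mathcal G(\vc x_a,\vc x_b)$, where $\mathcal G$ is the Green function of $-D^iN^{-1}D_i$ on the slice.

\subsection{The Coulomb interaction in terms of curvature}

Let $\varrho(\vc x,\vc x')$ be the geodesic distance of $h$, and $\Ric$ its Ricci tensor. Following Hadamard's construction, we write
\begin{equation}\label{eq:green}
\mathcal G(\vc x,\vc x')=\sqrt{N(\vc x)N(\vc x')}\,\Big(\frac1{4\pi\varrho}+\cT(\vc x,\vc x')\Big).
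\end{equation}
The bracket is the Green function of $-\Delta_h+N^{1/2}(\Delta_hN^{-1/2})\doteq-\Delta_h-\Delta\Phi/(2c^2)$.

Put $\theta=\Delta_h\varrho-2/\varrho$, so that $-\Delta_h(4\pi\varrho)^{-1}=\delta+\theta/(4\pi\varrho^2)$. Along a geodesic leaving $\vc x'$ in the direction $\vc n$, the Raychaudhuri equation gives $\partial_\varrho\theta+2\theta/\varrho\doteq-\Ric(\vc n,\vc n)$. Hence $\theta\doteq-\varrho\il\lambda^2\Ric(\vc n,\vc n)$, and
\begin{equation}\label{eq:tail}
\begin{aligned}
\cT(\vc x,\vc x')&\doteq\frac1{16\pi^2}\int\frac{J(\vc x'',\vc x')\,\dd^3x''}{|\vc x''-\vc x|\,|\vc x''-\vc x'|},\\
J(\vc x'',\vc x')&=\frac{\Delta\Phi(\vc x'')}{2c^2}+\il\lambda^2\Ric_{\vc x'+\lambda(\vc x''-\vc x')}(\vc n,\vc n),
\end{aligned}
\end{equation}
where $\vc n$ points from $\vc x'$ to $\vc x''$. By \eqref{eq:GCR}, the source $J$ is built from the spacetime curvature. The function $\cT$ is $\Or(c^{-2})$ and finite at $\vc x=\vc x'$.

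For convergence we assume that the curvature falls off at least like $|\vc x|^{-2}$. A metric given only near a laboratory must be continued accordingly. Changing the metric outside a ball changes $\cT$ inside it by a harmonic function of order $c^{-2}$. Such a term passes unaltered through everything that follows.

We regularise the terms $a=b$ by point splitting at fixed proper distance. The divergent part is then a constant times $N(\vc x_a)$, and is absorbed into $m_a$.

It remains to express $\varrho$ in the variables \eqref{eq:karcher}, which are normal coordinates about $\vc R$. In these the Jacobi equation gives the metric $\delta_{ij}-2\il\lambda(1-\lambda)\cC_{ij}$. To first order in its deviation from $\delta_{ij}$, the distance is the length of the straight segment $\vc y_\xi=\vc y_b+\xi(\vc y_a-\vc y_b)$. From now on $r_{ab}=|\vc y_a-\vc y_b|$, also in $U_{ab}$. Since $\vc n_{ab}\wedge\vc y_\xi=\vc y_a\wedge\vc y_b/r_{ab}$, the electrostatic energy is
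\begin{equation}\label{eq:es}
U+\sum_{a<b}U_{ab}\frac{\Phi(\vc x_a)+\Phi(\vc x_b)}{2c^2}+H_\text{Coul},
\end{equation}
with
\begin{equation}\label{eq:coul}
\begin{aligned}
H_\text{Coul}\doteq{}&\sum_{a<b}\frac{U_{ab}}{r_{ab}^2}\int_0^1\!\dd\xi\il\lambda(1-\lambda)\,\Rm_{\vc R+\lambda\vc y_\xi}(\vc y_a,\vc y_b,\vc y_a,\vc y_b)\\
&+\frac1{2\varepsilon_0}\sum_{a,b}e_ae_b\,\cT(\vc R+\vc y_a,\vc R+\vc y_b).
\end{aligned}
\end{equation}

\section{The total Hamiltonian}
\label{sec:total}

We now collect all terms. Let $\epsilon_a=\frac12m_a\vc u_a^2+\frac12\sum_{b\ne a}U_{ab}$, so that $H_\text{A}^0=\sum_a\epsilon_a$ is the Newtonian internal energy. With $\vc v_a=\vc V+\vc u_a$, equations \eqref{eq:Hpart}, \eqref{eq:HI}, \eqref{eq:BP} and \eqref{eq:es} give
\begin{align}
H&\doteq H_\text{I}+U+H_\text{Coul}-\sum_a\vc\mu_a\cdot\Big(\bar{\vc B}_a+\frac{\vc E_a\times\vc v_a}{c^2}\Big)+\frac{H_\text{II}}{c^2},\label{eq:Htot}\\
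H_\text{II}&=H_\text{BP}+\sum_a\Big[\Phi(\vc x_a)\Big(\epsilon_a+\frac{m_a}2\vc V^2+m_a\vc V\cdot\vc u_a\Big)\nonumber\\
&\hspace{7em}+\frac{\vc s_a}2\cdot\Big(\Big(\vc\nabla\Phi(\vc x_a)+\frac{e_a\vc E_a}{m_a}\Big)\times\vc v_a\Big)+C_a\Big].\label{eq:HII}
\end{align}

\subsection{Transformation to the rest frame}

Along each ray we introduce the tidal potential and its gradient,
\begin{equation}
\tau(\lambda)=\int_0^\lambda(\lambda-\lambda')\,\cE(\vc y,\vc y)\,\dd\lambda',\qquad \vc g(\lambda)=\int_0^\lambda\cE\vc y\,\dd\lambda',
\end{equation}
and write $\tau_a$, $\vc g_a$ for their values at $\lambda=1$. At leading order,
\begin{equation}\label{eq:dPhi}
\delta\Phi:=\Phi(\vc R+\lambda\vc y)-\Phi=\lambda\vc y\cdot\vc\nabla\Phi(\vc R)+\tau(\lambda),\qquad\vc\nabla\Phi(\vc R+\lambda\vc y)=\vc\nabla\Phi(\vc R)+\vc g(\lambda).
\end{equation}
The external force on particle $a$ is then $-m_a\vc\nabla\Phi+\vc F_a$, with $\vc F_a=e_a\vc E_a-m_a\vc g_a$. We also set
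\begin{equation}\label{eq:defs}
\begin{gathered}
\vc F=\sum_a\vc F_a,\qquad\vc K=\sum_a\big(\epsilon_a\vc y_a+\tfrac12\vc u_a\times\vc s_a\big),\qquad\sigma_a=\vc V\cdot\vc y_a,\\
\Theta_a=m_a(1-\lambda)\,\cE(\vc y_a,\vc y_a)-e_a\vc y_a\cdot\vc E,\qquad j_a=\il\lambda\,\Theta_a .
\end{gathered}
\end{equation}
We apply \eqref{eq:moyal} with $G=G_1+G_2$, where
\begin{equation}\label{eq:G}
G_1=\frac12\sum_am_a\sigma_a\,\vc V\cdot\vc u_a+\vc V\cdot\vc K,\qquad G_2=\sum_a\sigma_aj_a .
\end{equation}
The first is the flat-space generator of \cite{KF}. The second will move the fields along each ray to points that are simultaneous in the rest frame.

\paragraph{The term of order $\hbar^2$.}
Only $G_1$ has a cubic part. It is at most quadratic in the internal momenta, so $U$ does not contribute. Since $\Psi_a$ depends on one particle, we need this cubic part only for $\vc p_a=\vc p$ and $\vc p_b=0$, $b\neq a$. It then equals
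\[
\frac{(\vc p\cdot\vc y_a)\,\vc p^2}{2M^2}+\frac{\vc p\cdot\vc y_a}{2M}\Big(\frac1{m_a}-\frac2M\Big)\vc p^2=\frac{M-m_a}{2m_aM^2}\,(\vc p\cdot\vc y_a)\,\vc p^2 .
\]
The second term in the bracket of \eqref{eq:moyal} is therefore
\begin{equation}\label{eq:hbar}
H_\hbar=\frac{\hbar^2}8\sum_a\frac{M-m_a}{m_aM^2}\;\vc y_a\cdot\vc\nabla\big(m_a\operatorname{tr}\cE-e_a\vc\nabla\cdot\vc E\big)(\vc x_a).
\end{equation}

\paragraph{The effect of $G_1$.}
We have
\[
\frac{\partial G_1}{\partial\vc V}=\vc K+\frac12\sum_am_a\big[(\vc V\cdot\vc u_a)\vc y_a+\sigma_a\vc u_a\big],\qquad
\frac{\partial G_1}{\partial\vc u_a}=m_a\sigma_a\big(\vc u_a+\tfrac12\vc V\big)+\tfrac12\vc s_a\times\vc V .
\]
The force $\vc F_a$ contributes $\vc F_a/M$ to $\dot{\vc V}$ and $(\delta_{ab}/m_a-1/M)\vc F_a$ to $\dot{\vc u}_b$. Using
\begin{equation}\label{eq:VL}
\sum_am_a\big[(\vc V\cdot\vc u_a)\vc y_a-\sigma_a\vc u_a\big]=\vc V\times\vc L,
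\end{equation}
we obtain
\begin{equation}\label{eq:G1dot}
\begin{aligned}
\dot G_1={}&\{G_1,H_\text{A}^0\}-\vc\nabla\Phi\cdot\frac{\partial G_1}{\partial\vc V}+\frac{\vc F}M\cdot\big(\vc K+\tfrac12\vc V\times\vc S\big)\\
&+\sum_a\vc F_a\cdot\Big[\sigma_a\big(\vc u_a+\tfrac12\vc V\big)-\frac{\vc V\times\vc s_a}{2m_a}\Big].
\end{aligned}
\end{equation}
The first term removes the special-relativistic cross terms (appendix~\ref{app:flat}):
\begin{equation}\label{eq:flat}
H_\text{BP}+\{G_1,H_\text{A}^0\}=H_\text{BP}|_{\vc V=0}-\tfrac18M\vc V^4-\tfrac12\vc V^2H_\text{A}^0 .
\end{equation}

Now insert \eqref{eq:dPhi} into \eqref{eq:HII}. The coefficient of $\vc\nabla\Phi$ is $\vc K+\sum_am_a(\vc V\cdot\vc u_a)\vc y_a+\frac12\vc V\times\sum_a\vc s_a$. By \eqref{eq:VL}, subtracting $\partial G_1/\partial\vc V$ from it leaves $\frac12\vc V\times\vc S$. Hence
\begin{equation}\label{eq:step1}
\begin{aligned}
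H_\text{II}+\dot G_1+H_\hbar={}&\frac M2\Phi\vc V^2-\frac M8\vc V^4+\frac{\vc S}2\cdot\Big(\Big(\vc\nabla\Phi+\frac{\vc F}M\Big)\times\vc V\Big)+\Big(\Phi-\frac{\vc V^2}2\Big)H_\text{A}^0\\
&+H_\text{BP}|_{\vc V=0}+c^2H_\text{rel}+\sum_a\big[X_a+\vc s_a\cdot(\vc g_a\times\vc V)\big],
\end{aligned}
\end{equation}
where
\begin{align}
c^2H_\text{rel}&=\frac{\vc F\cdot\vc K}M+\sum_a\Big[\tau_a\epsilon_a+\frac{\vc s_a}2\cdot\Big(\Big(\vc g_a+\frac{e_a\vc E_a}{m_a}\Big)\times\vc u_a\Big)+C_a\Big]+H_\hbar,\label{eq:rel}\\
X_a&=m_a\tau_a\big(\tfrac12\vc V^2+\vc V\cdot\vc u_a\big)+\sigma_a\vc F_a\cdot\big(\vc u_a+\tfrac12\vc V\big).
\end{align}

\paragraph{The effect of $G_2$.}
At leading order $\vc E$ is a gradient and $\cE$ a Hessian. Integration by parts gives $j=m\tau(1)-\il(2m\tau+\lambda e\,\vc y\cdot\vc E)$. We have $\partial_{\vc R}(\vc y\cdot\vc E)=\vc E'$ and $\partial_{\vc y}(\vc y\cdot\vc E)=(\lambda\vc E)'$, as well as $\partial_{\vc R}\tau=\vc g-\lambda\vc g'(0)$ and $\partial_{\vc y}\tau=\lambda\vc g$. A further integration by parts yields
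\begin{equation}
\partial_{\vc R}\,j=\vc k-\vc F_a,\qquad\partial_{\vc y}\,j=\vc l-\vc F_a,\qquad m\tau_a+j=-\vc y\cdot\vc l,
\end{equation}
with
\[
\vc k=\il\big[e\vc E-2m(1-\lambda)\cE\vc y\big],\qquad\vc l=\il\big[\lambda e\vc E-m(1-\lambda^2)\cE\vc y\big].
\]
Put $\mathcal D=\partial_t+\frac12\vc V\cdot\partial_{\vc R}$. Since $\dot{\vc V}=\vc F/M-\vc\nabla\Phi$, it follows that
\begin{equation}\label{eq:step2}
\begin{aligned}
X_a+(\sigma j)^{\textstyle\cdot}={}&\Big[\tfrac12m\tau_a\vc V^2+\tfrac12\sigma\vc V\cdot\vc k+\sigma\mathcal Dj-\il\delta\Phi\,\Theta\Big]+\big[\sigma\,\vc u\cdot\vc l-(\vc V\cdot\vc u)\,\vc y\cdot\vc l\big]\\
&+\il\Big(\frac{\lambda\vc y\cdot\vc F}M+\tau(\lambda)\Big)\Theta .
\end{aligned}
\end{equation}
We show next that the two square brackets are exactly the terms produced by a change to the rest frame.

\paragraph{The fields in the rest frame.}
At the event $(t,\vc R)$, boost the frame $(\nu/N,\mathsf e_i)$ with velocity $\vc V$, and call the result $(\hat f_0,\hat f_i)$. Transport it with $\nabla^g$ along the \emph{spacetime} geodesic with initial tangent $y^i\hat f_i$, for $0\le\lambda\le1$. Hatted quantities are the components \eqref{eq:comps} along this geodesic. They are functions on phase space, so their definition involves no worldline.

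By \eqref{eq:conn}, this geodesic is displaced from the spatial ray by $\lambda\sigma(\partial_t+\frac12\vc V)/c^2$, up to $\Or(c^{-3})$. Along it,
\[
\hat f_i\doteq\bar f_i+\frac{V_i}{c^2}\big(\nu+\tfrac12\vc V\big),\qquad\hat f_0\doteq\frac1N\Big(1+\frac{\vc V^2}{2c^2}\Big)(\bar f_0+\vc V)+\text{a spatial vector of order }c^{-2}.
\]
Corrections of order $c^{-2}$ need only be inserted into the leading parts of $\mathsf F$ and $\Rm$. With $\langle A,B\rangle=\dd t(A)B-\dd t(B)A$, these are
\[
\mathsf F(A,B)=-\vc E\cdot\langle A,B\rangle,\qquad\Rm(A,B,A',B')=\cE\big(\langle A,B\rangle,\langle A',B'\rangle\big).
\]
The unspecified vector in $\hat f_0$ does not contribute, since it is always paired with some $\hat f_i$. The relevant pairings are $\langle\hat f_i,\hat f_j\rangle\doteq(V_i\bar f_j-V_j\bar f_i)/c^2$ and $\langle\bar f_0+\vc V,\hat f_i\rangle\doteq\bar f_i-V_i\vc V/(2c^2)$. With $\rho=1+(\Phi(\vc R)-\frac12\vc V^2)/c^2$ they give
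\begin{subequations}\label{eq:boost}
\begin{align}
\rho\,\vc y\cdot\hat{\vc E}&\doteq\vc y\cdot(\bar{\vc E}+\vc V\times\bar{\vc B})+c^{-2}\big[(\lambda\sigma\mathcal D-\delta\Phi)\,\vc y\cdot\vc E-\tfrac12\sigma\vc V\cdot\vc E\big],\label{eq:b1}\\
\rho\,\hat\cE(\vc y,\vc y)&\doteq N^{-1}\bar\cE(\vc y,\vc y)+2\bar\cB\cdot\vc V+\cC(\vc V,\vc V)\nonumber\\
&\quad+c^{-2}\big[(\lambda\sigma\mathcal D-\delta\Phi+\tfrac12\vc V^2)\,\cE(\vc y,\vc y)-\sigma\cE(\vc V,\vc y)\big],\label{eq:b2}\\
\hat{\vc B}&\doteq\bar{\vc B}+c^{-2}\,\vc E\times\vc V,\label{eq:b3}\\
\hat\cB&\doteq\bar\cB+\cC\vc V+c^{-2}\big[\cE(\vc y,\vc y)\vc V-\sigma\cE\vc y\big],\label{eq:b4}\\
\hat\cS(\hat f_0+\lambda u^i\hat f_i)&\doteq\bar\cS(\bar f_0+\vc V+\lambda\vc u)+c^{-2}\,\vc s\cdot(\cE\vc y\times\vc V),\label{eq:b5}
\end{align}
\end{subequations}
and $\hat\cC\doteq\bar\cC$.

We can now match terms. By \eqref{eq:b1} and \eqref{eq:b2}, $\rho\il\hat\Theta$ is the first integral in \eqref{eq:Hbar} plus $c^{-2}$ times the first bracket in \eqref{eq:step2}. By \eqref{eq:b3} and \eqref{eq:b4}, $-\hat{\vc\alpha}_a\cdot\vc u$ is the sum of $-\bar{\vc\alpha}_a\cdot\vc u$, the $\cC(\vc V,\vc u)$ term of \eqref{eq:Hbar}, and $c^{-2}$ times the second bracket. By \eqref{eq:b5}, passing from $\bar\cS$ to $\hat\cS$ absorbs the term $\vc s_a\cdot(\vc g_a\times\vc V)$ of \eqref{eq:step1}. Altogether,
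\begin{equation}\label{eq:match}
\begin{aligned}
&\bar H_a+\frac1{c^2}\big[X_a+(\sigma j)^{\textstyle\cdot}+\vc s\cdot(\vc g_a\times\vc V)\big]\\
&\quad\doteq\rho\il\mathcal N_a\hat\Theta-\hat{\vc\alpha}_a\cdot\vc u+\il\big[m\lambda(1-\lambda)\hat\cC(\vc u,\vc u)+\hat\cS(\hat f_0+\lambda u^i\hat f_i)\big],
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:lapse}
\mathcal N_a(\lambda)=1+\frac1{c^2}\Big(\frac{\lambda\vc y_a\cdot\vc F}M+\tau_a(\lambda)\Big).
\end{equation}
This is the lapse of a frame with proper acceleration $\vc F/M$ in the tidal field.

\subsection{The system as a spinning point particle}
\label{sec:thm}

\begin{theorem}
Let the external fields satisfy \eqref{eq:orders}, and let $H$ be the Hamiltonian of the $n$-particle system defined in sections~\ref{sec:particles} and~\ref{sec:field}. Apply the change of variables \eqref{eq:karcher}, the parallel transport of the spins to $\vc R$, the phase \eqref{eq:chi}, and the transformation generated by \eqref{eq:G}. The Weyl symbol of the transformed Hamiltonian is
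\begin{equation}\label{eq:main}
H\doteq H_\text{\upshape pp}(\vc R,\vc P,\vc S;\cM,Q,\vc F).
\end{equation}
Here $H_\text{\upshape pp}$ is the one-particle Hamiltonian \eqref{eq:pp}, $\vc S$ is the total internal angular momentum, $\vc F$ is given by \eqref{eq:defs}, and
\begin{subequations}\label{eq:mass}
\begin{align}
\cM c^2&=Mc^2+H_\text{\upshape A}+H_\text{\upshape el}+H_\text{\upshape mag}+H_\text{\upshape dia}+H_\text{\upshape Coul}+H_\text{\upshape rel},\\
H_\text{\upshape A}&=H^0_\text{\upshape A}+c^{-2}H_\text{\upshape BP}|_{\vc V=0},\\
H_\text{\upshape el}&=\sum_a\il\mathcal N_a\big[m_a(1-\lambda)\,\hat\cE(\vc y_a,\vc y_a)-e_a\vc y_a\cdot\hat{\vc E}\big],\\
H_\text{\upshape mag}&=-\sum_a\Big[\hat{\vc\alpha}_a\cdot\vc u_a+\vc\mu_a\cdot\Big(\hat{\vc B}_a+\frac{\hat{\vc E}_a\times\vc u_a}{c^2}\Big)\Big]\nonumber\\
&\quad+\sum_a\il\big[m\lambda(1-\lambda)\,\hat\cC(\vc u,\vc u)+\hat\cS(\hat f_0+\lambda u^i\hat f_i)\big]_a .
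\end{align}
\end{subequations}
The remaining three terms are \eqref{eq:dia}, \eqref{eq:coul} and \eqref{eq:rel}.
\end{theorem}

\begin{proof}
By section~\ref{sec:quant}, the first three transformations lead to the symbol \eqref{eq:Htot}. The last one adds $c^{-2}(\dot G_1+\dot G_2+H_\hbar)$. We insert \eqref{eq:HI}, \eqref{eq:step1} and \eqref{eq:match}, and use \eqref{eq:b3} in the coupling of the $\vc\mu_a$. The result is
\[
H\doteq H_\text{pp}(\vc R,\vc P,\vc S;M,Q,\vc F)+\rho\,(H_\text{A}+H_\text{el})+H_\text{mag}+H_\text{dia}+H_\text{Coul}+H_\text{rel}.
\]
The last four terms are $\Or(c^{-1})$, so they may be multiplied by $\rho$ as well. On the other hand, replacing $M$ by $M+\delta/c^2$ in \eqref{eq:pp}, with $\delta=\Or(1)$, adds $\rho\,\delta$ up to $\Or(c^{-4})$. This proves \eqref{eq:main}.
\end{proof}

The operator $H_\text{A}$ is the Breit--Pauli Hamiltonian of the free atom at rest in flat spacetime. Every other term of $\cM-M$ is built from internal variables and from $\Rm$ and $\mathsf F$, and vanishes with these tensors. The terms $H_\text{dia}$, $H_\text{Coul}$ and $H_\text{rel}$ are $\Or(c^{-2})$, so they may equally be written with rest-frame components.

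Thus \emph{the metric and the central motion enter the mass only through the curvature and the field strength in the rest frame}. All transformations are symmetric under exchange of identical particles, so the theorem applies to many-electron atoms, ions and molecules.

\subsection{Special cases and checks}

\paragraph{The Eddington--Robertson metric.}
For \eqref{eq:ER} we have $w=0$, $\Phi\doteq\phi+(2\beta-1)\phi^2/(2c^2)$ and $\vc\omega(\vc V)\doteq-\gamma\,\vc\nabla\phi\times\vc V/c^2$. Without electromagnetic field and curvature terms, \eqref{eq:main} reduces to the rest energy $Mc^2+H_\text{A}$, the expression \eqref{eq:SG}, and
\begin{equation}
\frac{2\gamma+1}{2Mc^2}\,\vc S\cdot(\vc\nabla\phi\times\vc P).
\end{equation}
This is geodetic precession of the internal angular momentum. It identifies the cross term $(2\gamma+1)(\vc P\cdot\vc p_{\vc r})(\vc r\cdot\vc\nabla\phi)/(Mc^2)$ found in section 3.3 of \cite{SG}. The part antisymmetric in the relative position $\vc r$ and momentum $\vc p_{\vc r}$ is the orbital precession term, and the symmetric part has been transformed away.

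For the coupling to light, the leading multipole of $\rho H_\text{el}$ is $-\rho\,\vc d\cdot\hat{\vc E}$, with $\vc d=\sum_ae_a\vc y_a$. It contains both the redshifted dipole coupling and the R\"ontgen term of \cite{SG}. For a neutral pair with reduced mass $\mu$ in a homogeneous field, \eqref{eq:dia} gives their term $(\vc d\times\vc B)^2/(8\mu)$.

\paragraph{The post-Newtonian tidal quadrupole.}
Let spacetime be Ricci flat near the atom, let $\mathsf F=0$, and keep the terms linear in $\cE=\hat\cE(\vc R)$ without derivatives. Then $c^2\Rm_{ijkl}=\delta_{ik}\cE_{jl}+\delta_{jl}\cE_{ik}-\delta_{il}\cE_{jk}-\delta_{jk}\cE_{il}$. Up to a harmonic function, which we omit here, $\cT=r\,\cE(\vc n,\vc n)/(48\pi c^2)$ at separation $r\vc n$. With $\cE_{ab}=\cE(\vc y_a,\vc y_b)$, the contribution to $\cM c^2$ is
\begin{align}\label{eq:quad}
H_\cE={}&\frac12\sum_am_a\cE_{aa}+\sum_a\frac{m_a}{c^2}\Big[\frac5{12}\vc u^2\cE(\vc y,\vc y)+\frac16\vc y^2\cE(\vc u,\vc u)-\frac13(\vc u\cdot\vc y)\cE(\vc u,\vc y)\Big]_a\nonumber\\
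&+\sum_{a<b}\frac{U_{ab}}{6c^2}\Big[2\cE_{aa}+2\cE_{bb}-\cE_{ab}+\frac{\vc y_a^2\cE_{bb}+\vc y_b^2\cE_{aa}-2(\vc y_a\cdot\vc y_b)\cE_{ab}}{r_{ab}^2}\Big]\nonumber\\
&+\frac1{c^2}\sum_a\vc s_a\cdot\Big(\cE\vc y_a\times\vc u_a+\frac12\vc y_a\times\cE\vc u_a\Big).
\end{align}

This can be checked independently. Put $\vc\zeta=\frac16\vc y^2\cE\vc y-\frac13\cE(\vc y,\vc y)\vc y$ and $G_\cE=\sum_a[\vc q\cdot\vc\zeta+\frac12\vc s\cdot(\vc y\times\cE\vc y)]_a$. Evaluating the Poisson bracket gives
\begin{equation}
\begin{aligned}
H_\cE-\frac{\{G_\cE,H_\text{A}^0\}}{c^2}={}&\frac12\sum_a\Big[m_a+\frac1{c^2}\Big(\frac32m_a\vc u_a^2+\sum_{b\ne a}U_{ab}\Big)\Big]\cE_{aa}\\
&+\frac3{2c^2}\sum_a\vc s_a\cdot(\cE\vc y_a\times\vc u_a).
\end{aligned}
\end{equation}
The right-hand side is what one reads off directly for an atom at rest at the origin of the metric \eqref{eq:ER}, with $\gamma=1$ and $\phi=\frac12\cE(\vc x,\vc x)$. There the kinetic, Coulomb and spin terms carry the factors $2\gamma+1$, $\gamma+1$ and $\gamma+\frac12$. The bracket is a commutator with $H_\text{A}^0$, so the two descriptions are unitarily equivalent. By the theorem, \eqref{eq:quad} also holds for a moving, delocalised atom in a time-dependent field.

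\paragraph{The self-force on an ion.}
At coinciding points, polar coordinates about $\vc x$ turn \eqref{eq:tail} into
\[
\cT(\vc x,\vc x)\doteq\frac1{32\pi^2}\int\dd\Omega\int_0^\infty\!\dd r\,\Big[\frac{\Delta\Phi}{c^2}+\Ric(\vc n,\vc n)\Big](\vc x+r\vc n).
\]
For \eqref{eq:ER}, $c^2\Ric(\vc n,\vc n)=\gamma(\partial_r^2\phi+\Delta\phi)$ at leading order. The first summand integrates to $-\gamma\,\vc n\cdot\vc\nabla\phi(\vc x)$, whose angular average vanishes. For a small ion far from a source of mass $M_\ast$ at the origin, \eqref{eq:coul} therefore contains
\begin{equation}\label{eq:self}
\frac{1+\gamma}4\,\frac{Q^2}{4\pi\varepsilon_0}\,\frac{G_\text{N}M_\ast}{c^2\vc R^2},
\end{equation}
where $G_\text{N}$ is Newton's constant. For $\gamma=1$ this is the potential of the known repulsive self-force on a charge \cite{DD,SW}.

\section{A comment on the Equivalence Principle}
\label{sec:EP}

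Schwartz and Giulini ask that a quantum version of the Equivalence Principle hold for all states and make no reference to worldlines. They also observe that dividing a Hamiltonian into inertial and gravitational mass terms is ambiguous. Equations \eqref{eq:main} and \eqref{eq:mass} supply a statement that meets both points. There is a representation in which a single mass operator appears, and in which this operator depends on gravity only through curvature.

If $\Rm$ and $\mathsf F$ vanish, $H_\text{A}$ commutes with the Hamiltonian to our order. No acceleration or time dependence of the coordinates then causes transitions between its eigenspaces, in agreement with \cite{ZRP,Matsui}. In a curved PPN spacetime, all ten parameters, including those for preferred frames, reach the mass operator only through $\Rm$.

Curvature couplings of the kind discussed in \cite{vMG} cannot be absorbed into a \emph{constant} mass. The theorem shows that at order $c^{-2}$ every curvature coupling of our model is absorbed into a mass that depends on the rest-frame fields. The associated force is the gradient of that mass: at leading order, $\vc F=Q\vc E-c^2\partial_{\vc R}\cM$.

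The dependence on curvature is not entirely local. The term $\cT$ samples it wherever the atom's Coulomb field reaches, and survives even if spacetime is flat around the atom. This is compatible with the Equivalence Principle as understood in \cite{SG}, since it comes from the minimal coupling of the Maxwell field to the same metric.

\section{Conclusions}
\label{sec:concl}

We have shown that an electromagnetically bound system of any number of spinning charges, in any metric of the class \eqref{eq:orders}, is equivalent through order $c^{-2}$ to one spinning point particle with the mass operator \eqref{eq:mass}. In \cite{SG} this picture described the central part of the Hamiltonian of a neutral spinless pair, in a static field that is constant across it. Here it describes the whole Hamiltonian, including the coupling to light and all tidal terms. Any desired multipole, with its post-Newtonian corrections, follows by Taylor expansion under the $\lambda$-integrals.

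Like the calculations it extends, the result is an identity of formal series, and we have not proved a norm estimate for the remainder. The internal field is treated in the near-zone approximation, so \eqref{eq:tail} omits retardation over the distances that contribute to it. The external electromagnetic field is classical here, so the free-field and polarisation self-energy terms of \cite{SG} do not appear. Radiation reaction enters at order $c^{-3}$, and a treatment of that order would have to keep the photons as dynamical variables.

\appendix

\section{Two known ingredients}

\subsection{The spin terms of the one-particle Hamiltonian}
\label{app:spin}

Consider a particle with tangent $T=\nu+\vc v$. Its spin components refer to the boosted frame $f_i\doteq\mathsf e_i+v_i(\nu+\frac12\vc v)/c^2$. By \eqref{eq:conn},
\[
\nabla^g_Tf_i\doteq\vc\omega(T)\times\mathsf e_i+\frac1{c^2}\Big[(\partial_i\Phi)\nu+\dot v_i\big(\nu+\tfrac12\vc v\big)+v_i\big(\vc\nabla\Phi+\tfrac12\dot{\vc v}\big)\Big].
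\]
Taking the scalar product with $f_j$ shows that the frame rotates with angular velocity $\vc\Omega=\vc\omega(T)+\vc v\times(\vc\nabla\Phi+\frac12\dot{\vc v})/c^2$ relative to Fermi--Walker transport. A torque-free spin therefore obeys $\dot{\vc s}=-\vc\Omega\times\vc s$, which is generated by $-\vc s\cdot\vc\Omega$. With $\dot{\vc v}=\vc F/m-\vc\nabla\Phi$, this gives the spin terms of \eqref{eq:pp}.

\subsection{The flat-space identity}
\label{app:flat}

Equation \eqref{eq:flat} is the separation of the centre of mass of \cite{CO,KF}. Inserting $\vc v_a=\vc V+\vc u_a$ into \eqref{eq:BP} gives
\[
H_\text{BP}=H_\text{BP}|_{\vc V=0}-\tfrac18M\vc V^4-\tfrac12\vc V^2H_\text{A}^0-I_1-\vc V\cdot\vc I_2,
\]
with
\begin{align*}
I_1&=\frac12\sum_am_a(\vc V\cdot\vc u_a)^2+\frac12\sum_{a<b}U_{ab}(\vc V\cdot\vc n_{ab})^2,\\
\vc I_2&=\sum_a\Big(\frac{m_a}2\vc u_a^2\,\vc u_a+\frac{\vc f_a\times\vc s_a}{2m_a}\Big)+\frac12\sum_{a<b}U_{ab}\big[\vc u_a+\vc u_b+\vc n_{ab}\,\vc n_{ab}\cdot(\vc u_a+\vc u_b)\big].
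\end{align*}
We have $\vc f_a=\sum_{b\ne a}U_{ab}\vc n_{ab}/r_{ab}$, and hence $\{\epsilon_a,H_\text{A}^0\}=\frac12\sum_{b\neq a}U_{ab}\,\vc n_{ab}\cdot(\vc u_a+\vc u_b)/r_{ab}$. It follows that
\[
\Big\{\frac12\sum_am_a\sigma_a\,\vc V\cdot\vc u_a\,,\,H_\text{A}^0\Big\}=I_1,\qquad\{\vc K,H_\text{A}^0\}=\vc I_2 ,
\]
which proves \eqref{eq:flat}.

\begin{thebibliography}{99}
\small
\bibitem{SG} P.~K. Schwartz and D. Giulini, Post-Newtonian Hamiltonian description of an atom in a weak gravitational field, Phys. Rev. A \textbf{100}, 052116 (2019), arXiv:1908.06929.
\bibitem{SB} M. Sonnleitner and S.~M. Barnett, Phys. Rev. A \textbf{98}, 042106 (2018).
\bibitem{thesis} P.~K. Schwartz, \emph{Post-Newtonian Description of Quantum Systems in Gravitational Fields}, doctoral thesis (2020), arXiv:2009.11319.
\bibitem{ML} V.~J. Mart\'inez-Lahuerta, S. Eilers, T.~E. Mehlst\"aubler, P.~O. Schmidt and K. Hammerer, Phys. Rev. A \textbf{106}, 032803 (2022), arXiv:2202.10854.
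\bibitem{JL} G. Janson and R. Lopp, General relativistic center-of-mass coordinates for composite quantum particles, Phys. Rev. D \textbf{111}, 064005 (2025), arXiv:2411.14307.
\bibitem{Matsui} H. Matsui, Soft graviton theorems and the quantum equivalence principle, arXiv:2611.40160.
\bibitem{ZRP} M. Zych, {\L}. Rudnicki and I. Pikovski, Phys. Rev. D \textbf{99}, 104029 (2019), arXiv:1808.05831.
\bibitem{vMG} L.~M. van Manen and A. Gro{\ss}ardt, The Hamiltonian for an atom interacting with gravitational waves, arXiv:2601.17891.
\bibitem{FFC} E. Fischbach, B.~S. Freeman and W.-K. Cheng, Phys. Rev. D \textbf{23}, 2157 (1981).
\bibitem{Parker} L. Parker, Phys. Rev. D \textbf{22}, 1922 (1980).
\bibitem{CU} J.~A. Caicedo and L.~F. Urrutia, Relativistic two-body Coulomb--Breit Hamiltonian in an external weak gravitational field, arXiv:1110.0109.
\bibitem{CO} F.~E. Close and H. Osborn, Phys. Rev. D \textbf{2}, 2127 (1970).
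\bibitem{KF} R.~A. Krajcik and L.~L. Foldy, Phys. Rev. D \textbf{10}, 1777 (1974).
\bibitem{PY} A. Wienczek, M. Puchalski and K. Pachucki, Electromagnetic moments of the bound system of charged particles, arXiv:1407.4935.
\bibitem{Dixon} W.~G. Dixon, Phil. Trans. R. Soc. A \textbf{277}, 59 (1974).
\bibitem{GR} W.~D. Goldberger and I.~Z. Rothstein, Phys. Rev. D \textbf{73}, 104029 (2006).
\bibitem{Vines} J. Vines, D. Kunst, J. Steinhoff and T. Hinderer, Phys. Rev. D \textbf{93}, 103008 (2016), arXiv:1601.07529.
\bibitem{Karcher} H. Karcher, Comm. Pure Appl. Math. \textbf{30}, 509 (1977).
\bibitem{PZW} E.~A. Power and S. Zienau, Phil. Trans. R. Soc. A \textbf{251}, 427 (1959); R.~G. Woolley, Proc. R. Soc. A \textbf{321}, 557 (1971).
\bibitem{Marzlin} K.-P. Marzlin, Phys. Rev. D \textbf{50}, 888 (1994).
\bibitem{Will} C.~M. Will, \emph{Theory and Experiment in Gravitational Physics} (Cambridge University Press, 1993).
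\bibitem{Gourgoulhon} \'E. Gourgoulhon, \emph{3+1 Formalism in General Relativity} (Springer, 2012).
\bibitem{BRB} E. Barausse, E. Racine and A. Buonanno, Phys. Rev. D \textbf{80}, 104025 (2009).
\bibitem{OST} Yu.~N. Obukhov, A.~J. Silenko and O.~V. Teryaev, Phys. Rev. D \textbf{88}, 084014 (2013).
\bibitem{Folland} G.~B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989).
\bibitem{BS} H.~A. Bethe and E.~E. Salpeter, \emph{Quantum Mechanics of One- and Two-Electron Atoms} (Springer, 1957).
\bibitem{DD} C.~M. DeWitt and B.~S. DeWitt, Physics \textbf{1}, 3 (1964).
\bibitem{SW} A.~G. Smith and C.~M. Will, Phys. Rev. D \textbf{22}, 1276 (1980).
\end{thebibliography}

\end{document}
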